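\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\sA}{\mathscr A}
\newcommand{\mm}{\mathsf m}
\newcommand{\xx}{\boldsymbol x}
\newcommand{\uu}{\boldsymbol u}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp conditions for the convergence of finite agent controls\\ to mean-field optimal control}
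\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study deterministic optimal control problems for $N$ agents with merely continuous interactions, and we determine when their minima converge to the mean-field minimum. Fornasier, Lisini, Orrieri and Savar\'e proved convergence for uniformly compactly supported initial data, controls acting in every direction, and a control cost $\psi$ of doubling type. For pairwise interactions we obtain convergence for arbitrary initial data converging in the Wasserstein distance $W_1$, including second order systems, as soon as $\log(1+\psi)$ is Lipschitz. This condition is also necessary. For bounded fields and controls in every direction, any convex superlinear $\psi$ is allowed. For general fields of linear growth, the doubling condition and a moment condition on the limit datum alone are necessary and sufficient. Necessity is shown by Lavrentiev gaps that no choice of initial positions can close.
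\end{abstract}

\noindent{\bf Keywords}: finite agent optimal control, mean-field optimal control, $\Gamma$-convergence, Lavrentiev phenomenon

\section{Introduction}

Models of flocking, swarming and opinion formation describe many identical agents, each responding to the distribution of the others; see for instance \cite{CS}. If the spontaneous evolution does not produce a desired pattern, a central planner may intervene at a price. This leads to the system
\begin{equation}\label{ode}
\dot x_i(t)=F^N(x_i(t),\mu^N_t)+u_i(t),\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{x_j(t)},\qquad i=1,\dots,N,
\end{equation}
where the controls $u_i$ take values in a subspace $U\subset\R^d$, and to the cost
\begin{equation}\label{costN}
\cE^N(\xx,\uu)=\frac1T\int_0^T\frac1N\sum_{i=1}^N\Big(L^N(x_i(t),\mu^N_t)+\psi(u_i(t))\Big)\dd t .
\end{equation}
For large $N$ one replaces these by the continuity equation
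\begin{equation}\label{pde}
\partial_t\mu_t+\nabla\cdot\big((F(\cdot,\mu_t)+v(t,\cdot))\mu_t\big)=0
\end{equation}
and, with $\nu$ denoting the control measure of density $v$, by
\begin{equation}\label{cost}
\cE(\mu,\nu)=\frac1T\int_0^T\!\!\int_{\R^d}\Big(L(x,\mu_t)+\psi(v(t,x))\Big)\dd\mu_t(x)\dd t .
\end{equation}
The replacement is justified if the minimal values $E^N(\xx_0^N)$ converge to the minimal value $E(\mu_0)$ whenever the initial empirical measures converge to $\mu_0$.

Fornasier, Lisini, Orrieri and Savar\'e \cite{FLOS} proved such a result for fields $F$ that are only continuous with linear growth, so that neither \eqref{ode} nor \eqref{pde} need have unique solutions. Their Theorem 1.1, in the precise form of their Theorem 3.3(3), has three restrictions: $U=\R^d$, the initial data lie in a fixed compact set, and $\psi$ is \emph{moderated}, that is, comparable to a radial doubling function $\phi(|\cdot|)$. For a proper subspace $U$, or for a datum with unbounded support and finite $\phi$-moment, they obtain convergence of the values along one specially constructed sequence of initial data.

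Here we find the exact range in which the conclusion holds for all initial data. To summarize the results, let the running costs grow at most linearly, and let the uncontrolled components of the dynamics satisfy the uniqueness condition (T) of Section \ref{sec:main}. This condition is empty if $U=\R^d$ and automatic for second order systems. Given a class of fields, say that \emph{the limit holds at $\mu_0$} if $E^N(\xx_0^N)\to E(\mu_0)$ for all fields in the class, all such running costs, and all initial data converging to $\mu_0$ in $W_1$.

\begin{theorem}\label{intro}
Let $U\ne\{0\}$ and let $\psi:U\to[0,\infty)$ be convex and superlinear, with $\psi(0)=0$.
\begin{enumerate}
\item For pairwise interactions $F(x,\mu)=\int K(x,y)\dd\mu(y)$, with $K$ continuous and of linear growth, the limit holds at every $\mu_0\in\cP_1(\R^d)$ if and only if $\log(1+\psi)$ is Lipschitz.
\item For bounded continuous fields, the limit holds at every $\mu_0\in\cP_1(\R^d)$ if and only if $U=\R^d$ or $\log(1+\psi)$ is Lipschitz.
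\item For continuous fields of linear growth, the limit holds at $\delta_0$ if and only if $\psi$ is moderated. In that case it holds at $\mu_0\in\cP_1(\R^d)$ if and only if $\int\phi(|x|)\dd\mu_0<\infty$.
\end{enumerate}
\end{theorem}

All the fields in the examples of \cite{FLOS} are pairwise. For them, compact support, the moment condition and full actuation are thus unnecessary, and doubling can be relaxed to allow exponential and anisotropic costs. On the other hand, the statement with no restriction on $\psi$ is false even for smooth kernels. The full results in Section \ref{sec:main} also give $\Gamma$-convergence and convergence of minimizers, and allow superlinear running costs.

The consistency of deterministic mean-field control was first studied by Fornasier and Solombrino \cite{FS}, who restricted the controls to locally Lipschitz feedbacks. The stochastic limit theory of Lacker \cite{La} and of Djete, Possama\"\i\ and Tan \cite{DPT} allows degenerate noise, but assumes Lipschitz dynamics. Cavagnari, Lisini, Orrieri and Savar\'e \cite{CLOS} proved convergence of the deterministic values for all initial data converging in $W_p$, with Lipschitz fields and a compact control set. The approach of \cite{FLOS} was extended to selective controls in \cite{AAMS}, and optimal rates for stochastic problems with Lipschitz costs are obtained in \cite{Mu}. For merely continuous fields, the closest result known to us remains \cite{FLOS}.

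From \cite{FLOS} we take the idea of selecting trajectories through the superposition principle and using the control to cancel the error in the field. The new point is that agents with large trajectories receive no control at all. Those leaving a ball of radius $R$ form a fraction $O(1/R)$ of the population, so under a pairwise interaction they perturb the field inside that ball by a bounded amount. For bounded fields we also slow down time, a device familiar from autonomous variational problems \cite{ASC}. The counterexamples use infinitely many groups of agents, each of which can hold its position only while the next, smaller group holds its own. A finite population misses some group, and the failure propagates to the macroscopic scale.

Section 2 collects notation and known tools, and Section 3 states the results. Section 4 treats compactness for the finite problem, and Section 5 constructs recovery sequences. The convergence theorems are proved in Section 6 and their optimality in Section 7.

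\section{Notation and preliminary results}

We fix $T>0$ and write $\lambda$ for the normalized Lebesgue measure on $[0,T]$. The constant $C$ may change from line to line.

\subsection{Probability measures}

For $\alpha\ge1$, let $\cP_\alpha=\cP_\alpha(\R^d)$ be the space of probability measures with finite moment of order $\alpha$, with the Wasserstein distance $W_\alpha$. We set $\mm(\mu)=\int|x|\dd\mu$ and write $\|\mu-\mu'\|$ for the total variation norm. For $\xx\in(\R^d)^N$ let $\mu[\xx]=\frac1N\sum_i\delta_{x_i}$, and let $\cP^N$ be the set of these measures. The distance $W_1$ between two elements of $\cP^N$ is attained by a permutation. A curve $\mu\in C([0,T];\cP_1)$ induces the measure $\tilde\mu=\int\delta_t\otimes\mu_t\dd\lambda(t)$.

An array of numbers $a_i^N\ge0$, $1\le i\le N$, is \emph{uniformly integrable} if
\[
\lim_{r\to\infty}\sup_N\frac1N\sum_{i}(a^N_i-r)_+=0 .
\]
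In that case $\frac1N\sum_{i\in I}a_i^N$ is small, uniformly in $N$, whenever $\#I/N$ is small. The measures $\mu[\xx]$ with $|x_i|\le a_i^N$ then form a relatively compact subset of $\cP_1$. Conversely, if $\mu[\xx^N]$ converges in $\cP_\alpha$, then $|x_i^N|^\alpha$ is uniformly integrable \cite[Proposition 7.1.5]{AGS}.

Given continuous maps $G^N$ on $\R^d\times\cP^N$ and $G$ on $\R^d\times\cP_1$, we write $G^N\to G$ if
\begin{equation}\label{conv}
\sup\big\{|G^N(x,\mu)-G(x,\mu)|:\ |x|\le R,\ \mu\in\cK\cap\cP^N\big\}\to0
\end{equation}
for every $R$ and every compact $\cK\subset\cP_1$. By a subsequence argument, this is equivalent to \cite[Definition 2.1]{FLOS}.

\subsection{Growth of convex functions}

Let $U\subset\R^d$ be a subspace. Let $Q$ and $P$ be the orthogonal projections onto $U$ and $U^\perp$. For a convex $\psi:U\to[0,\infty)$ with $\psi(0)=0$, put
\[
\psi_r(u)=\max\{\psi(u+w):w\in U,\ |w|\le r\},\qquad \phi(r)=\psi_r(0).
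\]
The function $\phi$ is convex and nondecreasing, $\phi(0)=0$, and $\psi_r\downarrow\psi$ as $r\downarrow0$.

\begin{definition}
The function $\psi$ is \emph{moderated} if $\psi(w)\le C(1+\psi(u))$ whenever $|w|\le2|u|$. It is \emph{log-Lipschitz} if $\log(1+\psi)$ is Lipschitz on $U$.
\end{definition}

A moderated $\psi$ satisfies
\begin{equation}\label{doubling}
\psi(u)\le\phi(|u|)\le C(1+\psi(u)),\qquad \phi(2r)\le C(1+\phi(r)).
\end{equation}
For superlinear $\psi$ this is the notion of \cite[Definition 2.2]{FLOS}, apart from the smoothness and strict convexity required there of the comparison function. Moderated functions are log-Lipschitz. Indeed, they satisfy $\psi(u+w)\le C(1+\psi(u))$ for $|w|\le1$, and convexity improves this to $\psi(u+w)-\psi(u)\le C|w|(1+\psi(u))$. The converse fails for $e^{|u|}-1$ and for $u_1^2+u_2^4$.

\subsection{Convex functionals on measures and superposition}

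For a finite positive measure $\sigma$ and a $U$-valued measure $\nu$ on $[0,T]\times\R^d$, let $\Psi(\nu|\sigma)=\int\psi(v)\dd\sigma$ if $\nu=v\sigma$, and $\Psi(\nu|\sigma)=+\infty$ if $\nu\not\ll\sigma$.

\begin{theorem}[{\cite[Theorem 2.34]{AFP}}]\label{lsc}
If $\psi$ is convex and superlinear, then $\Psi$ is sequentially lower semicontinuous under weak$^*$ convergence of both arguments.
\end{theorem}

\begin{theorem}[Superposition principle, {\cite[Theorem 3.4]{AC}}]\label{super}
Let $\mu\in C([0,T];\cP_1)$ solve $\partial_t\mu_t+\nabla\cdot(w\mu_t)=0$, with $w$ Borel and $\tilde\mu$-integrable. Then there is a probability measure $\pi$ on $\Gamma=C([0,T];\R^d)$, concentrated on absolutely continuous solutions of $\dot\gamma=w(t,\gamma)$, under which $\gamma(t)$ has law $\mu_t$ for every $t$.
\end{theorem}

\section{The optimal control problem and main results}\label{sec:main}

\paragraph{Cost functional.}
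We assume that $\psi:U\to[0,\infty)$ is convex and superlinear, with $\psi(0)=0$. The running costs $L^N,L$ are continuous and nonnegative, and $L^N\to L$. For every compact $\cK\subset\cP_1$ we require
\begin{equation}\label{L}
L(x,\mu')\le C_\cK\big(1+|x|+L(x,\mu)\big)\qquad\text{for }x\in\R^d,\ \mu,\mu'\in\cK .
\end{equation}
Remark \ref{rem:L} explains why a condition of this kind is needed.

\paragraph{The constraints.}
The fields $F^N,F$ are continuous, $F^N\to F$, and
\begin{equation}\label{F}
|F^N(x,\mu)|,\ |F(x,\mu)|\le A(1+|x|+\mm(\mu)),\qquad PF^N(x,\mu)=PF(x,\mu')=b(x),
\end{equation}
where $b$ does not depend on $N$ or on the measure. These are the assumptions of \cite{FLOS}; the second is their compatibility condition. To treat arbitrary initial data we shall use:
\begin{itemize}
\item[(T)] For every $z\in C([0,T];U)$, solutions $y:[0,T]\to U^\perp$ of $\dot y=b(y+z(t))$ are uniquely determined by $y(0)$.
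\end{itemize}

\begin{definition}
The field $F$ is \emph{tame} if for every compact $\cK\subset\cP_1$
\begin{equation}\label{tame}
|F(x,\mu)-F(x,\mu')|\le C_\cK\big(1+|x|\,\|\mu-\mu'\|\big)\qquad\text{for }x\in\R^d,\ \mu,\mu'\in\cK .
\end{equation}
\end{definition}

\paragraph{The minimum problems.}
Let $\sA^N(\xx_0)$ be the set of finite cost solutions $(\xx,\uu)$ of \eqref{ode} with $\xx(0)=\xx_0$, where $\xx$ is absolutely continuous and $\uu\in L^1(0,T;U^N)$. Let $\sA(\mu_0)$ be the set of finite cost pairs $(\mu,\nu)$, with $\mu\in C([0,T];\cP_1)$ starting at $\mu_0$, $\nu=v\tilde\mu$ and $v\in L^1(\tilde\mu;U)$, which solve \eqref{pde} in distributions. By Theorem \ref{super}, such a curve $\mu$ is absolutely continuous. We set
\[
E^N(\xx_0)=\inf_{\sA^N(\xx_0)}\cE^N,\qquad E(\mu_0)=\inf_{\sA(\mu_0)}\cE .
\]
The terms containing $\psi$ in \eqref{costN} and \eqref{cost} are called the \emph{control cost}.

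To $(\xx^N,\uu^N)$ we associate $\mu^N_t=\mu[\xx^N(t)]$ and
\[
\nu^N=\int\delta_t\otimes\frac1N\sum_iu^N_i(t)\,\delta_{x^N_i(t)}\dd\lambda(t).
\]
We write $(\xx^N,\uu^N)\to(\mu,\nu)$ if $\mu^N\to\mu$ in $C([0,T];\cP_1)$ and $\nu^N\rightharpoonup^*\nu$. If moreover $\limsup\cE^N(\xx^N,\uu^N)\le\cE(\mu,\nu)$, we speak of a \emph{recovery sequence}.

Initial data $\xx_0^N$ are \emph{admissible for $\mu_0$} if $\mu[\xx_0^N]\to\mu_0$ in $\cP_1$ and one of the following holds:
\begin{itemize}
\item[(I1)] the points $x^N_{0,i}$ lie in a fixed bounded set;
\item[(I2)] for some $\alpha\ge1$ the convergence takes place in $\cP_\alpha$, and for every compact $\cK\subset\cP_1$ one has $L^N(x,\mu)\le C_\cK(1+|x|^\alpha)$ for all $N$ and all $\mu\in\cK\cap\cP^N$.
\end{itemize}
If $L^N,L\le C(1+|x|+\mm(\mu))$, as in Theorem \ref{intro}, then \eqref{L} holds and every sequence converging in $\cP_1$ is admissible.

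\paragraph{Main results.}
Let $\mu_0\in\cP_1$. We consider three alternative hypotheses:
\begin{itemize}
\item[(a)] $F$ is tame and $\psi$ is log-Lipschitz;
\item[(b)] $F$ is bounded and $U=\R^d$;
\item[(c)] $\psi$ is moderated and $\int\phi(|x|)\dd\mu_0<\infty$.
\end{itemize}

\begin{theorem}[$\Gamma$-convergence]\label{gamma}
If $(\xx^N,\uu^N)\to(\mu,\nu)$, then $\liminf\cE^N(\xx^N,\uu^N)\ge\cE(\mu,\nu)$. Conversely, assume one of {\rm(a), (b), (c)} and let $(\mu,\nu)\in\sA(\mu_0)$.
\begin{enumerate}
\item There is a recovery sequence of solutions of \eqref{ode} with initial positions in $\supp\mu_0$.
\item If {\rm(T)} holds and $\xx_0^N$ is admissible for $\mu_0$, there is a recovery sequence in $\sA^N(\xx_0^N)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Convergence of minima]\label{minima}
Assume {\rm(T)} and one of {\rm(a), (b), (c)}. Then $E^N(\xx_0^N)\to E(\mu_0)$ for every sequence admissible for $\mu_0$. If this value is finite, every sequence $(\xx^N,\uu^N)\in\sA^N(\xx_0^N)$ with $\cE^N(\xx^N,\uu^N)-E^N(\xx_0^N)\to0$ has limit points, and each of them minimizes $\cE$ on $\sA(\mu_0)$. Without {\rm(T)}, the same conclusions hold for a suitable sequence of initial data converging to $\mu_0$.
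\end{theorem}

We say that $F$ has a \emph{gap at $\mu_0$} if there is a bounded continuous $L\ge0$, depending only on the measure, such that with $F^N=F$ and $L^N=L$
\[
\inf_{N\in\N}\ \inf_{\xx_0\in(\R^d)^N}E^N(\xx_0)>E(\mu_0).
\]

\begin{theorem}[Optimality]\label{gaps}
Let $U\ne\{0\}$. The fields below are continuous and satisfy \eqref{F} with constant $b$, hence also {\rm(T)}.
\begin{enumerate}
\item If $\psi$ is not log-Lipschitz, a pairwise field with a smooth kernel of linear growth has a gap at some $\mu_0\in\cP_1$.
\item If $\psi$ is not log-Lipschitz and $U\ne\R^d$, a bounded field has a gap at $\delta_0$.
\item If $\psi$ is not moderated, some field has a gap at $\delta_0$.
\item If $\psi$ is moderated, $\mu_0\in\cP_1$ and $\int\phi(|x|)\dd\mu_0=\infty$, some field has a gap at $\mu_0$.
\end{enumerate}
\end{theorem}

Bounded fields are tame, and so are pairwise fields, as we check next. Hence Theorem \ref{intro} follows from Theorems \ref{minima} and \ref{gaps}.

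\subsection{Examples}

\paragraph{First order examples.}
If $F(x,\mu)=\int K(x,y)\dd\mu(y)$ with $|K(x,y)|\le A(1+|x|+|y|)$, then
\[
|F(x,\mu)-F(x,\mu')|\le A(1+|x|)\|\mu-\mu'\|+A\big(\mm(\mu)+\mm(\mu')\big),
\]
so $F$ is tame. Fields that are $W_1$-Lipschitz in $\mu$, uniformly in $x$, are also tame, as are sums of tame fields. The variance cost $L(x,\mu)=|x-\int y\dd\mu|^2$ satisfies \eqref{L} and the bound in (I2) with $\alpha=2$.

\paragraph{A second order example.}
Let $x=(q,p)\in\R^{2m}$, $U=\{0\}\times\R^m$, and
\[
K\big((q,p),(q',p')\big)=\big(p,\ a(|q-q'|)(p'-p)\big),
\]
with $a$ bounded and continuous. This includes the Cucker--Smale model \cite{CS}. Here $b(q,p)=(p,0)$, so (T) holds. If $L^N=L$ is the variance of the velocities and $\psi$ is log-Lipschitz, the minima converge for all initial data converging in $\cP_2$.

\begin{remark}\label{rem:T}
Condition (T) cannot be omitted for arbitrary initial data. Take $x=(y,z)\in\R^2$, $U=\{0\}\times\R$, $F=(\sqrt{|y|},0)$ and $L=\min(1,|y|)$. Then $E(\delta_0)=0$, but agents starting at $(1/N,0)$ satisfy $y(t)\ge t^2/4$. In particular, \cite[Theorem 3.3(2)]{FLOS} also needs a condition of this kind.
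\end{remark}

\begin{remark}\label{rem:L}
No growth condition on $L$ is listed in \cite{FLOS}. However, Step 6 of the proof of their Theorem 3.2 bounds the $L^N$-cost of every curve by its $L$-cost plus a constant, which does not follow from \eqref{conv}. Condition \eqref{L} takes the place of that bound, and it cannot simply be dropped.

To see this, let $F=0$, $\psi=|u|^2$, and let $\mu_0$ be Gaussian. Choose $\delta_k\downarrow0$ so that $W_1(\mu,\mu_0)\le\delta_k$ implies $\mu(|x|>k)\ge c_k:=\frac12\mu_0(|x|>k)$. Take a continuous increasing $h\ge1/\delta_1$ with $h(k)\ge1/(c_k\delta_{k+1})$, and set $L^N=L=h(|x|)W_1(\mu,\mu_0)$. Then $\int L(x,\mu)\dd\mu\ge1$ for every $\mu\ne\mu_0$, so $E^N\ge1$ while $E(\mu_0)=0$.
\end{remark}

\section{The finite dimensional problem}

By \eqref{F} and Gronwall's lemma, applied forward and backward from any $t_0\in[0,T]$, solutions of \eqref{ode} satisfy
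\begin{gather}
\sup_t\mm(\mu^N_t)+\frac1N\sum_i\int_0^T|\dot x_i|\dd t\le C\Big(1+\mm(\mu^N_{t_0})+\frac1N\sum_i\int_0^T|u_i|\dd t\Big),\label{gr1}\\
\sup_t|x_i(t)|\le C\Big(1+|x_i(0)|+\sup_t\mm(\mu_t^N)+\int_0^T|u_i|\dd t\Big),\label{gr2}
\end{gather}
where $C$ depends only on $A$ and $T$. The next lemma is proved in \cite{FLOS} for moderated $\psi$. We recall the argument to make clear that doubling plays no role.

\begin{lemma}\label{compact}
The $\liminf$ inequality of Theorem \ref{gamma} holds. If $\mu[\xx_0^N]\to\mu_0$ in $\cP_1$ and $(\xx^N,\uu^N)\in\sA^N(\xx_0^N)$ have bounded cost, then a subsequence converges to an element of $\sA(\mu_0)$.
\end{lemma}

\begin{proof}
The density of $\nu^N$ with respect to $\tilde\mu^N$ is the average of the controls of the agents at a given point. By Jensen's inequality, $\Psi(\nu^N|\tilde\mu^N)$ is therefore at most the control cost, and Theorem \ref{lsc} applies. For $\chi\in C_c(\R^d;[0,1])$, \eqref{conv} gives
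\[
\int\chi(x)L^N(x,\mu_t^N)\dd\tilde\mu^N\to\int\chi(x)L(x,\mu_t)\dd\tilde\mu .
\]
Letting $\chi\uparrow1$ proves the $\liminf$ inequality.

If the costs are bounded, superlinearity gives $\frac1N\sum_i\int_0^T(|u_i|-r)_+\dd t\to0$ as $r\to\infty$, uniformly in $N$. By \eqref{gr1} and \eqref{gr2}, the array $\sup_t|x_i^N(t)|$ is uniformly integrable, so all the $\mu_t^N$ lie in a compact subset of $\cP_1$. The curves are equicontinuous because
\[
W_1(\mu_s^N,\mu^N_t)\le C(t-s)+\frac1N\sum_i\int_s^t|u_i|\dd\tau\qquad(s\le t),
\]
and the $\nu^N$ have bounded variation. Hence a subsequence converges to some $(\mu,\nu)$. The limit has finite cost by the first part, and \eqref{conv} allows us to pass to the limit in the weak form of the continuity equation.
\end{proof}

\section{Recovery sequences}

Call $(\mu,v\tilde\mu)\in\sA(\mu_0)$ \emph{robust} if
\begin{equation}\label{robust}
\int\psi_{Mg(x)}\big(v(t,x)\big)\dd\tilde\mu(t,x)<\infty\qquad\text{for every }M>0,
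\end{equation}
either with $g(x)=1+|x|$ or, provided that $F$ is tame, with $g\equiv1$.

\begin{proposition}\label{recovery}
Claims 1 and 2 of Theorem \ref{gamma} hold for every robust pair, without assuming {\rm(a), (b)} or {\rm(c)}.
\end{proposition}

\begin{proof}
STEP 1: (\textbf{Sampling.})
Let $\pi$ be given by Theorem \ref{super} for $w=F(x,\mu_t)+v$. Put $u_\gamma(t)=v(t,\gamma(t))$ and $S(\gamma)=1+\sup_t|\gamma(t)|$. By Gronwall's lemma,
\begin{equation}\label{S}
S(\gamma)\le C\Big(1+|\gamma(0)|+\int|u_\gamma|\dd\lambda\Big)\qquad\text{for $\pi$-a.e. }\gamma .
\end{equation}
Hence the following countably many functions are $\pi$-integrable:
\begin{equation}\label{list}
S,\qquad \int|u_\gamma|\dd\lambda,\qquad \ell(\gamma)=\int L(\gamma(t),\mu_t)\dd\lambda,\qquad c_M(\gamma)=\int\psi_{Mg(\gamma(t))}(u_\gamma(t))\dd\lambda,
\end{equation}
where $M$ ranges over the positive rationals. Fix also a sequence $(\zeta_j)$ of Lipschitz compactly supported fields that is dense in $C_0([0,T]\times\R^d;\R^d)$.

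Let $\gamma_1,\gamma_2,\dots$ be an independent sample from $\pi$, and let $\pi^N=\frac1N\sum_{i\le N}\delta_{\gamma_i}$. Almost surely $\pi^N\to\pi$ narrowly \cite[Theorem 11.4.1]{Du}. Almost surely, too, the strong law of large numbers holds for all the functions $(f-r)_+$, with $f$ in \eqref{list} and $r=0,1,2,\dots$, and for all the functions $\int\la\zeta_j(t,\gamma(t)),u_\gamma(t)\ra\dd\lambda$. Fix a sample with these properties in which every $\gamma_i$ solves the differential equation and starts in $\supp\mu_0$.

The arrays $f(\gamma_i)$ are then uniformly integrable. Moreover $\pi^N\to\pi$ in the $1$-Wasserstein distance over $\Gamma$, so
\[
\hat\mu^N_t:=\frac1N\sum_{i\le N}\delta_{\gamma_i(t)}\to\mu_t\qquad\text{in $\cP_1$, uniformly in $t$.}
\]
With $\bar S=\sup_N\int S\dd\pi^N$, Markov's inequality gives
\begin{equation}\label{markov}
\#\{i\le N:S(\gamma_i)>r\}\le N\bar S/r .
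\end{equation}

\medskip\noindent
STEP 2: (\textbf{Matching the initial data.})
In the case of Claim 2, relabel the agents so that
\begin{equation}\label{match}
\frac1N\sum_i|x_{0,i}^N-\gamma_i(0)|=W_1(\mu[\xx_0^N],\hat\mu_0^N)\to0 .
\end{equation}
By Peano's theorem and the linear growth of $b$, there is a curve $\tilde\gamma_i^N$ on $[0,T]$ with
\[
\tilde\gamma_i^N(0)=x_{0,i}^N,\qquad Q(\tilde\gamma_i^N-\gamma_i)\text{ constant},\qquad \frac{\mathrm d}{\mathrm dt}P\tilde\gamma_i^N=b(\tilde\gamma_i^N).
\]
Let $Z\subset\Gamma$ be the closed set of curves with $P\gamma(t)=P\gamma(0)+\int_0^tb(\gamma)\dd s$ for all $t$. It contains every $\gamma_i$ and every $\tilde\gamma_i^N$.

Given a compact $Z_0\subset Z$ and $\eps>0$, there is $\delta>0$ with the following property: if $\gamma\in Z_0$, $\tilde\gamma\in Z$, $Q(\tilde\gamma-\gamma)$ is constant and $|\tilde\gamma(0)-\gamma(0)|\le\delta$, then $\|\tilde\gamma-\gamma\|_\infty\le\eps$. Otherwise, Gronwall's lemma and the Ascoli--Arzel\`a theorem would produce two distinct elements of $Z$ with the same initial point and the same $Q$-component, contradicting (T).

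Since $(\pi^N)$ is tight, this property and \eqref{match} show that, for each $\eps>0$, the fraction of indices with $\|\tilde\gamma_i^N-\gamma_i\|_\infty>\eps$ tends to zero. Hence there are $\eta_N\in(0,1]$, $\eta_N\to0$, such that
\[
J^N=\{i\le N:\|\tilde\gamma_i^N-\gamma_i\|_\infty\le\eta_N\}\qquad\text{satisfies}\qquad \#J^N/N\to1 .
\]
In the case of Claim 1, we simply take $\tilde\gamma_i^N=\gamma_i$, $J^N=\{1,\dots,N\}$ and $\eta_N=0$.

\medskip\noindent
STEP 3: (\textbf{Guided and free agents.})
Fix $R\in\N$. We write $o_N$ for a quantity that vanishes as $N\to\infty$ for fixed $R$, and $o_{N,R}$ for one that vanishes when first $N\to\infty$ and then $R\to\infty$. These bounds will be uniform in $t$ and in the indices concerned. Constants are independent of $N$ and $R$.

The agents in $I=\{i\in J^N:S(\gamma_i)\le R\}$ are \emph{guided}: we set $x_i=\tilde\gamma^N_i$. The remaining agents are \emph{free}. They start at $x_{0,i}^N$ for Claim 2 and at $\gamma_1(0)$ for Claim 1, and they solve
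\[
\dot x_i=F^N(x_i,\mu_t^N),\qquad i\notin I .
\]
The guided curves are given, so this system has a global solution by Peano's theorem and \eqref{F}.

By the second condition in \eqref{F}, the curves $x_i$ solve \eqref{ode} with the $U$-valued controls
\begin{equation}\label{control}
u_i=0\quad(i\notin I),\qquad u_i=u_{\gamma_i}+w_i,\quad w_i=Q\big(F(\gamma_i,\mu_t)-F^N(x_i,\mu_t^N)\big)\quad(i\in I).
\end{equation}
Guided agents satisfy $|x_i|\le S(\gamma_i)$. Gronwall's lemma, applied first to $\frac1N\sum_{i\notin I}|x_i|$ and then to each free agent, gives
\begin{equation}\label{free}
\sup_t|x_i(t)|\le C(1+|x_i(0)|)\qquad(i\notin I).
\end{equation}

Let $\check\mu_t^N$ be the empirical measure of the points $\gamma_i(t)$, $i\in I$, and $x_i(t)$, $i\notin I$. The $i$-th atoms of $\mu_t^N$, $\check\mu_t^N$ and $\hat\mu_t^N$ are bounded by $Cs_i^N$, where $s_i^N=S(\gamma_i)+|x_{0,i}^N|$ for Claim 2 and $s_i^N=S(\gamma_i)+S(\gamma_1)$ for Claim 1. This array is uniformly integrable. So all these measures, together with the $\mu_t$, lie in one compact set $\cK\subset\cP_1$ independent of $N$ and $R$.

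By \eqref{markov}, the free agents form a fraction at most $\bar S/R+o_N$ of the total. Therefore
\begin{equation}\label{three}
W_1(\mu_t^N,\check\mu_t^N)\le\eta_N,\qquad W_1(\check\mu_t^N,\hat\mu_t^N)=o_{N,R},\qquad \|\check\mu_t^N-\hat\mu_t^N\|\le\frac{2\bar S}R+o_N .
\end{equation}
In particular, $\sup_tW_1(\mu_t^N,\mu_t)=o_{N,R}$.

\medskip\noindent
STEP 4: (\textbf{The corrections $w_i$.})
For $i\in I$, both $x_i$ and $\gamma_i$ stay in $\bar B_R$. By \eqref{conv} and uniform continuity on $\bar B_R\times\cK$,
\begin{equation}\label{error}
|w_i|\le\big|F(\gamma_i,\check\mu_t^N)-F(\gamma_i,\hat\mu_t^N)\big|+o_N,\qquad L^N(x_i,\mu_t^N)=L(\gamma_i,\check\mu^N_t)+o_N .
\end{equation}
We claim that there is $M\in\N$, \emph{independent of $R$}, such that for all $N$ large enough depending on $R$,
\begin{equation}\label{bounded}
|w_i(t)|\le Mg(\gamma_i(t))\qquad(i\in I).
\end{equation}
For $g=1+|x|$ this follows from \eqref{F}. In the tame case, \eqref{tame} and \eqref{three} bound the difference in \eqref{error} by
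\[
C_\cK\big(1+R\,(2\bar S/R+o_N)\big)=C_\cK(1+2\bar S)+o_N ,
\]
which proves the claim.

For fixed $r$, uniform continuity on $\bar B_r\times\cK$ and \eqref{three} give the better estimates
\begin{equation}\label{small}
|w_i|=o_{N,R},\qquad L^N(x_i,\mu_t^N)=L(\gamma_i,\mu_t)+o_{N,R}\qquad(i\in I,\ S(\gamma_i)\le r).
\end{equation}

\medskip\noindent
STEP 5: (\textbf{The costs.})
Fix $r$ and a rational $\delta>0$. By \eqref{control}, \eqref{bounded} and \eqref{small}, for large $R$ and then large $N$,
\[
\frac1N\sum_i\int\psi(u_i)\dd\lambda\le\frac1N\sum_ic_\delta(\gamma_i)+\frac1N\sum_{S(\gamma_i)>r}c_M(\gamma_i).
\]
The first term on the right converges to $\int c_\delta\dd\pi$, which tends to $\Psi(\nu|\tilde\mu)$ as $\delta\downarrow0$ by dominated convergence. The second tends to zero as $r\to\infty$, uniformly in $N$, by \eqref{markov} and uniform integrability. Thus the control cost is at most $\Psi(\nu|\tilde\mu)+o_{N,R}$.

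By \eqref{L}, \eqref{error} and \eqref{small}, the running cost of the guided agents is at most
\[
\frac1N\sum_i\ell(\gamma_i)+\frac CN\sum_{S(\gamma_i)>r}\big(S(\gamma_i)+\ell(\gamma_i)\big)+o_{N,R}.
\]
Letting $r\to\infty$ after $N$ and $R$, we bound it by $\int\ell\dd\pi+o_{N,R}$.

It remains to consider the free agents. For Claim 1, or under (I1), they stay in a fixed ball by \eqref{free}. There $L^N$ is uniformly bounded for large $N$, by \eqref{conv}. Under (I2), their running cost is at most $\frac CN\sum_{i\notin I}(1+|x_{0,i}^N|^\alpha)$. In both cases their contribution is $o_{N,R}$. Altogether,
\[
\cE^N(\xx,\uu)\le\cE(\mu,\nu)+o_{N,R}.
\]

\medskip\noindent
STEP 6: (\textbf{Conclusion.})
For each $j$, the integral $\int\la\zeta_j,\mathrm d\nu^N\ra$ differs from $\frac1N\sum_i\int\la\zeta_j(t,\gamma_i),u_{\gamma_i}\ra\dd\lambda$ by at most
\[
\frac{C_j}N\int\Big(\sum_{i\in I}|w_i|+\eta_N\sum_{i\in I}|u_{\gamma_i}|+\sum_{i\notin I}|u_{\gamma_i}|\Big)\dd\lambda=o_{N,R}.
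\]
For the first sum we used \eqref{small} when $S(\gamma_i)\le r$, and $|w_i|\le MS(\gamma_i)$ otherwise. By Step 1, it follows that $\int\la\zeta_j,\mathrm d(\nu^N-\nu)\ra=o_{N,R}$.

A diagonal choice $R=R(N)\to\infty$ makes all these errors vanish as $N\to\infty$. The costs are bounded, so the $\nu^N$ have bounded variation, and hence $\nu^N\rightharpoonup^*\nu$.
\end{proof}

\section{Proof of the convergence theorems}

\subsection{$\Gamma$-convergence}

\begin{proof}[Proof of Theorem \ref{gamma}]
The $\liminf$ inequality is in Lemma \ref{compact}. Let $(\mu,\nu)\in\sA(\mu_0)$, with $\nu=v\tilde\mu$.

In case (a), let $\kappa$ be the Lipschitz constant of $\log(1+\psi)$. Then $\psi_M\le e^{\kappa M}(1+\psi)$, so the pair is robust with $g\equiv1$, and Proposition \ref{recovery} applies.

In case (c), \eqref{doubling} gives
\[
\psi_{M(1+|x|)}(u)\le\phi(|u|+M+M|x|)\le C_M\big(1+\psi(u)+\phi(|x|)\big).
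\]
By \eqref{S}, \eqref{doubling} and Jensen's inequality,
\[
\phi(S(\gamma))\le C\Big(1+\phi(|\gamma(0)|)+\int\psi(u_\gamma)\dd\lambda\Big).
\]
The right side is $\pi$-integrable. Thus $\int\phi(|x|)\dd\tilde\mu<\infty$, and the pair is robust with $g=1+|x|$.

In case (b), for $0<\eta<1$ set
\[
\mu_t^\eta=\mu_{(1-\eta)t},\qquad v^\eta(t,x)=(1-\eta)\,v((1-\eta)t,x)-\eta F(x,\mu_t^\eta),\qquad \nu^\eta=v^\eta\tilde\mu^\eta .
\]
This pair solves \eqref{pde} with datum $\mu_0$, and its control is allowed because $U=\R^d$. For $r\ge0$, convexity gives
\[
\psi_r(v^\eta(t,x))\le(1-\eta)\,\psi\big(v((1-\eta)t,x)\big)+\eta\,\phi\big(\|F\|_\infty+r/\eta\big).
\]
Hence $(\mu^\eta,\nu^\eta)$ is robust with $g\equiv1$. Taking $r=0$, we also get
\[
\cE(\mu^\eta,\nu^\eta)\le(1-\eta)^{-1}\cE(\mu,\nu)+\eta\,\phi(\|F\|_\infty).
\]
As $\eta\downarrow0$, we have $\mu^\eta\to\mu$ uniformly and $\nu^\eta\rightharpoonup^*\nu$. We conclude by Proposition \ref{recovery} and a diagonal argument, since weak$^*$ convergence is metrizable on bounded sets.
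\end{proof}

\subsection{Convergence of minima}

\begin{proof}[Proof of Theorem \ref{minima}]
Lemma \ref{compact} gives $\liminf E^N(\xx_0^N)\ge E(\mu_0)$ for every sequence converging to $\mu_0$ in $\cP_1$. Claim 2 of Theorem \ref{gamma}, applied to every element of $\sA(\mu_0)$, gives $\limsup E^N(\xx_0^N)\le E(\mu_0)$ for admissible sequences. Without (T), Claim 1 and a diagonal argument along a minimizing sequence give this upper bound for suitable initial data.

If $E(\mu_0)<\infty$, Lemma \ref{compact} shows that asymptotically optimal sequences have limit points. These belong to $\sA(\mu_0)$ and have cost at most $E(\mu_0)$.
\end{proof}

\begin{remark}
The convergence of the values extends to costs of linear growth, such as the cost $\psi(u)=|u|$ used for sparse control in \cite{FS}. Suppose that $U=\R^d$, $F^N=F$ and $L^N=L\le C(1+|x|+\mm(\mu))$, and replace superlinearity by $|u|/C-C\le\psi(u)\le C(1+|u|)$. Let $\mu[\xx_0^N]\to\mu_0$ in $\cP_1$.

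Every pair is robust with $g=1+|x|$, and Proposition \ref{recovery} uses superlinearity only through $|u|\le C(1+\psi(u))$. Hence $\limsup E^N(\xx_0^N)\le E(\mu_0)$. Conversely, put $\tau_N=W_1(\mu_0,\mu[\xx_0^N])$. Moving along the segments of an optimal plan, we can steer $\mu_0$ to $\mu[\xx_0^N]$ in time $\tau_N$ at cost $O(\tau_N)$. We can then follow any $N$-agent solution for the remaining time. This gives $E(\mu_0)\le E^N(\xx_0^N)+C\tau_N$.
\end{remark}

\section{Optimality of the assumptions}

This section proves Theorem \ref{gaps}. Throughout, $F^N=F$. A \emph{$\Lambda$-solution} is a solution of \eqref{ode}, with any $N$ and any initial datum, whose control cost is at most $\Lambda$. We denote its empirical measure by $\mu_t$. Constants may depend on $\Lambda$, but not on $N$, on the solution, or on the index $k$.

\subsection{Two lemmas}

\begin{lemma}\label{criterion}
Let $\varrho_k:\cP_1\to[0,1]$ be continuous functions with the following properties.
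\begin{enumerate}
\item There is a solution $\mu^*$ of \eqref{pde} starting at $\mu_0$, with finite control cost, such that $\varrho_k(\mu^*_t)=1$ for all $k$ and all $t\ge T/2$.
\item For each $\Lambda$, $\int_0^T\varrho_k(\mu_t)\dd t\to0$ as $k\to\infty$, uniformly over $\Lambda$-solutions.
\end{enumerate}
Then $F$ has a gap at $\mu_0$.
\end{lemma}

\begin{proof}
Let $c$ be the control cost of $\mu^*$, and let $\Lambda=4c+1$. Choose $k$ so that $\int\varrho_k(\mu_t)\dd\lambda\le1/4$ for all $\Lambda$-solutions, and set $L=\Lambda(1-\varrho_k)$. Then $E(\mu_0)\le c+\Lambda/2<3\Lambda/4$. Every finite system either has control cost above $\Lambda$ or has running cost at least $3\Lambda/4$.
\end{proof}

In the first three examples, $\mu^*$ consists of countably many controlled point masses. Where masses coincide we average their controls, which does not increase the cost.

The next estimate says that agents cannot remain long in a thin slab against an opposing drift.

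\begin{lemma}\label{slab}
Let $v\in U$ and $\xi\in\partial\psi(v)\subset U$. Let $h$ be an affine function on $\R^d$ with $Q\nabla h=\xi$. For every $\Lambda$-solution and all absolutely continuous weights $q_i:[0,T]\to[0,1]$,
\[
-\int_0^T\frac1N\sum_iq_i\,\one_{\{|h(x_i)|<1\}}\,\la\nabla h,F(x_i,\mu_t)+v\ra\dd t\le2+T\Lambda+\frac1N\sum_i\int_0^T|\dot q_i|\dd t .
\]
\end{lemma}

\begin{proof}
Let $\Phi(s)=\max(-1,\min(s,1))$. We have $\la\nabla h,u_i-v\ra=\la\xi,u_i-v\ra\le\psi(u_i)$. Therefore, for a.e. $t$,
\[
\frac{\mathrm d}{\mathrm dt}\big(q_i\Phi(h(x_i))\big)\le|\dot q_i|+\psi(u_i)+q_i\,\one_{\{|h(x_i)|<1\}}\la\nabla h,F(x_i,\mu_t)+v\ra .
\]
Integrate in time, use $|q_i\Phi|\le1$, and average over $i$.
\end{proof}

We fix a smooth $\theta:\R^d\to[0,1]$, equal to $1$ on $B_1$ and supported in $B_2$. We also fix a Lipschitz $\vartheta:\R^d\to[0,1]$, equal to $1$ on $B_{1/2}$ and supported in $B_1$. For $k\ge1$, put $\kappa_k=2^{2k^2+2k+1}$. Given vectors $\xi_k$, let
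\[
\theta_k(x)=\theta\big(4(1+|\xi_k|)x\big).
\]
On the support of $\theta_k$ we have $|x|<1/2$ and $|\la\xi_k,x\ra|<1$.

\subsection{Costs that are not log-Lipschitz}

If $\psi$ is not log-Lipschitz, then $|\nabla\psi|/(1+\psi)$ is unbounded on the set of differentiability points, although it is locally bounded. By considering the components of $\nabla\psi$, we find a unit vector $e\in U$ and points $v_k\in U$, tending to infinity as fast as we wish, such that $\xi_k=\nabla\psi(v_k)$ satisfies $\la\xi_k,e\ra\ge\kappa_k(1+\psi(v_k))$. Put
\[
m_k=\frac{2^{-k-1}}{1+\psi(v_k)}\quad(k\ge1),\qquad m_0=1-\sum_{k\ge1}m_k\ge\frac12 .
\]
Then
\begin{equation}\label{steep}
\sum_{k\ge1}m_k\psi(v_k)\le\frac12,\qquad 2^{-k}m_k\la\xi_k,e\ra\ge2^{2k^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{gaps}, Claim 1]
Let $p_k=2^{-k}m_k^{-1}e=2(1+\psi(v_k))e$. By superlinearity we may assume
\[
|v_k|\le|p_k|,\qquad|p_1|\ge5,\qquad|p_{k+1}|\ge|p_k|+5 .
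\]
Define
\begin{equation}\label{Mk}
M_k(\mu)=\frac1{m_k}\int\theta_k(y-p_k)\dd\mu(y)
\end{equation}
and
\[
K(x,y)=-\sum_{k\ge1}\theta(x-p_k)\Big[v_k+2^{-k}\Big(1-\frac{\theta_{k+1}(y-p_{k+1})}{m_{k+1}}\Big)e\Big].
\]
The terms have disjoint, locally finite supports in $x$, so $K$ is smooth. It takes values in $U$. It has linear growth because $|v_k|\le|p_k|$ and $2^{-k}/m_{k+1}=2|p_{k+1}|$. The corresponding field satisfies
\begin{equation}\label{near}
F(x,\mu)+v_k=-2^{-k}\big(1-M_{k+1}(\mu)\big)e\qquad\text{for }|x-p_k|\le1 .
\end{equation}

The measure $\mu_0=m_0\delta_0+\sum_{k\ge1}m_k\delta_{p_k}$ belongs to $\cP_1$, and $M_k(\mu_0)=1$ for every $k$. It is stationary under the control equal to $v_k$ at $p_k$ and to $0$ at the origin. This control has finite cost by \eqref{steep}. Set
\[
\varrho_k(\mu)=\big(1-W_1(\mu,\mu_0)\big)_+\min(1,M_k(\mu)).
\]
It remains to check the second condition of Lemma \ref{criterion}.

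Consider a $\Lambda$-solution. We may suppose that $W_1(\mu_t,\mu_0)<1$ at some time, since otherwise all $\varrho_k(\mu_t)$ vanish. Then the left side of \eqref{gr1} is bounded by $C$. Apply Lemma \ref{slab} with
\[
v=v_k,\qquad h(x)=\la\xi_k,x-p_k\ra,\qquad q_i=\vartheta(x_i-p_k),
\]
and put $\tilde M_k(t)=(Nm_k)^{-1}\sum_iq_i\one_{\{|h(x_i)|<1\}}$. By \eqref{near} and \eqref{steep},
\[
\int_0^T\tilde M_k(t)\big(1-M_{k+1}(\mu_t)\big)\dd t\le C2^{-2k^2}.
\]
Moreover,
\[
M_k(\mu_t)\le\tilde M_k(t)\le\frac{\mm(\mu_t)}{m_k(|p_k|-1)}\le C2^k .
\]
Thus $a_k=\int_0^TM_k(\mu_t)\dd t$ satisfies
\[
a_k\le C\big(2^{-2k^2}+2^ka_{k+1}\big).
\]
The $N$ trajectories are bounded, so $a_j=0$ for large $j$. Taking $C\ge1$ and iterating, we obtain
\[
\int_0^T\varrho_k(\mu_t)\dd t\le a_k\le\sum_{j\ge k}C^j2^{-j^2}.
\]
The right side does not depend on the solution and tends to zero as $k\to\infty$.
\end{proof}

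\begin{proof}[Proof of Theorem \ref{gaps}, Claim 2]
Take a unit vector $e'\in U^\perp$, and now set
\[
M_k(\mu)=\frac1{m_k}\int\theta_k\big(Qx-\la x,e'\ra v_k\big)\dd\mu(x),\qquad\varrho_k=\min(1,M_k),
\]
\[
F(x,\mu)=e'-\omega(\mu)e,\qquad\omega=\sum_{j\ge1}2^{-j}(1-\varrho_{j+1}).
\]
The field is bounded and continuous. The curve
\[
\mu_t^*=m_0\delta_{te'}+\sum_{k\ge1}m_k\delta_{t(e'+v_k)}
\]
starts at $\delta_0$ and satisfies $\varrho_k(\mu_t^*)=1$ for all $k$ and $t$. It therefore solves \eqref{pde} with the controls $v_k$, at finite cost.

For $h(x)=\la\xi_k,Qx-\la x,e'\ra v_k\ra$ we have $\nabla h=\xi_k-\la\xi_k,v_k\ra e'$. Hence
\[
-\la\nabla h,F+v_k\ra=\omega\,\la\xi_k,e\ra\ge2^{-k}(1-\varrho_{k+1})\la\xi_k,e\ra .
\]
Lemma \ref{slab} with $q_i\equiv1$, together with \eqref{steep}, gives $\int_0^TM_k(1-\varrho_{k+1})\dd t\le C2^{-2k^2}$ along every $\Lambda$-solution. Since $\varrho_k\le M_k(1-\varrho_{k+1})+\varrho_{k+1}$, the numbers $a_k=\int_0^T\varrho_k(\mu_t)\dd t$ satisfy
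\begin{equation}\label{recursion}
a_k\le C2^{-2k^2}+a_{k+1}.
\end{equation}
Agent $i$ contributes to $M_j$ only when $|\la x_i,e'\ra|\le(1+|x_i|)/|v_j|$, and $\la x_i,e'\ra$ increases with unit speed. Thus $a_j\to0$ for each fixed solution. It follows that $a_k\le C\sum_{j\ge k}2^{-2j^2}$, and Lemma \ref{criterion} applies.
\end{proof}

\subsection{Costs that are not moderated}

\begin{proof}[Proof of Theorem \ref{gaps}, Claim 3]
Since $\psi$ is not moderated, there are $z_k,w_k\in U$ with
\[
|w_k|\le2|z_k|,\qquad\psi(w_k)\ge\exp(\kappa_k)\,(1+\psi(z_k)).
\]
Because $\psi$ is locally bounded, we can take $|z_k|$ as large as we wish. So we may assume that $p_k=Tz_k/4$ satisfies $|p_1|\ge5$ and $|p_{k+1}|\ge|p_k|+5$.

The Lipschitz function $s\mapsto\log(1+\psi(z_k)+\psi(sw_k))$ increases by at least $\kappa_k$ on $[0,1]$. Hence its derivative exists and is at least $\kappa_k$ at some $s_k\in(0,1)$. Choose
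\[
v_k=s_kw_k,\qquad\xi_k\in\partial\psi(v_k),\qquad m_k=\frac{2^{-k-1}}{1+\psi(z_k)+\psi(v_k)},\qquad m_0=1-\sum_{k\ge1}m_k .
\]
Then
\begin{equation}\label{steep2}
\sum_{k\ge1}m_k\big(\psi(z_k)+\psi(v_k)\big)\le\frac12,\qquad2^{-k}m_k\la\xi_k,w_k\ra\ge2^{2k^2}.
\end{equation}

We define a curve $\mu^*$ starting at $\delta_0$. During $[0,T/4]$, each mass $m_k$, $k\ge1$, travels to $p_k$ with velocity $z_k$, while $m_0$ rests. During $[T/4,T/2]$, only $m_0$ moves, at constant velocity, to a unit vector of $U$. Afterwards all masses rest; call the final measure $\bar\mu$.

The compact set $\Sigma=\{\mu^*_t:t\le T/4\}\subset\cP_1$ does not contain $\bar\mu$, which has no atom at the origin. With $\rho=\frac12\dist(\bar\mu,\Sigma)$, put
\[
\beta(\mu)=\min\big(1,\dist(\mu,\Sigma)/\rho\big),\qquad\sigma(\mu)=\big(1-W_1(\mu,\bar\mu)/\rho\big)_+ .
\]
Then $\beta=1$ wherever $\sigma>0$. With $M_k$ given by formula \eqref{Mk}, define
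\[
F(x,\mu)=-\beta(\mu)\sum_{k\ge1}\theta(x-p_k)\Big[v_k+2^{-k}\big(1-M_{k+1}(\mu)\big)_+w_k\Big].
\]
This field is continuous and $U$-valued. It has linear growth because $|v_k|\le|w_k|\le8|p_k|/T$.

Along $\mu^*$, the field vanishes until time $T/4$. After that time, $M_k=1$ for all $k$, and the mass at $p_k$ is held by the control $\beta(\mu_t^*)v_k$. The mass $m_0$ never feels the field. By \eqref{steep2}, $\mu^*$ has finite control cost.

Let $\varrho_k=\sigma\min(1,M_k)$, and consider a $\Lambda$-solution for which $\sigma(\mu_t)$ is not identically zero. Apply Lemma \ref{slab} with
\[
v=v_k,\qquad h(x)=\la\xi_k,x-p_k\ra,\qquad q_i=\sigma(\mu_t)\,\vartheta(x_i-p_k).
\]
Its right side is bounded by $C$, by \eqref{gr1} and because $\sigma$ is $W_1$-Lipschitz. Where $q_i>0$ we have $F+v_k=-2^{-k}(1-M_{k+1})_+w_k$. So \eqref{steep2} yields
\[
\int_0^T\sigma M_k(1-M_{k+1})_+\dd t\le C2^{-2k^2}.
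\]
Since $\varrho_k\le\sigma M_k(1-M_{k+1})_++\varrho_{k+1}$, the numbers $a_k=\int_0^T\varrho_k(\mu_t)\dd t$ again satisfy \eqref{recursion}. They vanish for large $k$, so $a_k\le C\sum_{j\ge k}2^{-2j^2}$. Lemma \ref{criterion} concludes the proof.
\end{proof}

\subsection{Initial data without the moment}

\begin{proof}[Proof of Theorem \ref{gaps}, Claim 4]
Choose a unit vector $e\in U$. Changing its sign if necessary, we may assume that $\phi(|x|)$ is not $\mu_0$-integrable on $\{\la x,e\ra\ge0\}$. Let $n(x)=(\la x,e\ra+|x|/2)_+$. On $\{n>0\}$ this function is smooth, with
\[
n(x)\le\tfrac32|x|,\qquad|\nabla n|\le\tfrac32,\qquad\la\nabla n,e\ra\ge\tfrac12 .
\]
By \eqref{doubling}, $\int\phi(4^{-k}n)\dd\mu_0=\infty$ for every $k$. We can therefore choose $\chi_k\in C_c((0,\infty);[0,1])$ such that
\[
H_k(\mu):=\int\chi_k(n)\,\phi(4^{-k}n)\dd\mu\qquad\text{satisfies}\qquad H_k(\mu_0)=1 .
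\]
The function
\[
f_k(x)=\int_0^{n(x)}\chi_k(r)\,\frac{\phi(4^{-k}r)}{4^{-k}r}\dd r
\]
is bounded and of class $C^1$. Choose a strictly decreasing sequence $\delta_k\to0$ such that $W_1(\mu,\mu_0)\le\delta_k$ implies
\[
\tfrac12\le H_k(\mu)\le2,\qquad\Big|\int f_k\dd(\mu-\mu_0)\Big|\le1 .
\]
Let $\omega$ be bounded, continuous and nondecreasing, with $\omega(0)=0$ and $\omega(\delta_{k+1})=2^{-k}$. Set
\[
F(x,\mu)=\omega\big(W_1(\mu,\mu_0)\big)\,|x|\,e,\qquad\varrho_k(\mu)=\big(1-W_1(\mu,\mu_0)/\delta_k\big)_+ .
\]
Then $\mu_0$ is stationary with zero control.

Since $\phi(s)/s$ is nondecreasing, $|u|\,\phi(s)/s\le\phi(s)+\phi(|u|)$ for all $s>0$. Along a $\Lambda$-solution we thus have
\begin{equation}\label{last}
\frac{\mathrm d}{\mathrm dt}\int f_k\dd\mu_t\ge\Big(\frac{4^k}3\,\omega\big(W_1(\mu_t,\mu_0)\big)-\frac32\Big)H_k(\mu_t)-\frac3{2N}\sum_i\phi(|u_i|).
\end{equation}
Let $T_k=\{t:W_1(\mu_t,\mu_0)\le\delta_k\}$, and let $k\ge4$. The first term on the right of \eqref{last} is nonnegative outside $T_k$, at least $2^k/12$ on $T_k\setminus T_{k+1}$, and at least $-3$ on $T_{k+1}$.

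If $T_k$ is nonempty, integrate \eqref{last} from $\min T_k$ to $\max T_k$. The left side contributes at most $2$, and \eqref{doubling} controls the last term. We obtain $|T_k\setminus T_{k+1}|\le C2^{-k}$. Finally, $\bigcap_kT_k$ is empty because $\mu_0$ has unbounded support. Hence
\[
\int_0^T\varrho_k(\mu_t)\dd t\le|T_k|\le C2^{-k},
\]
and Lemma \ref{criterion} applies.
\end{proof}

\end{document}
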